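\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{Pr}}
\newcommand{\Rs}{R^{\mathrm{s}}}
\newcommand{\Rd}{R^{\mathrm{d}}}
\newcommand{\Rx}{R^{\mathrm{x}}}
\newcommand{\Rr}{R^{(r)}}

\title{The Cost of a Fixed Price List:\\ Tight Revenue Gaps for Heterogeneous Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with limited supplies of $m$ different goods posts prices to buyers who arrive one by one with independent and identically distributed valuations. For $m=1$ it is known that dynamic prices earn at most twice as much as static ones. We determine this revenue gap for any number of goods, without any regularity assumption. For arbitrary valuations the worst-case gap is exactly $m+1$. For subadditive valuations it is $\Theta(\sqrt m)$, and the lower bound holds already for unit-demand buyers and arbitrarily large supplies. For unit-demand buyers we also find how the gap shrinks when prices may be revised: a seller who uses $r\le m$ successive price lists loses a factor of $\Theta(\sqrt{m/r})$, and a factor of $\Theta(1+\log(m/r))$ if there is a single copy of each good. Linearly many price changes are therefore necessary and sufficient to guarantee a constant fraction of the dynamic revenue. If the values of a unit-demand buyer are independent across goods, static prices lose only a constant factor.
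\end{abstract}

\section{Introduction}

In 1872 Aaron Montgomery Ward began selling by mail from Chicago, with a single sheet that listed 163 articles and their prices. A printed list is a strong commitment. Each article has one price, every customer sees it, and all that changes before the next printing is that some articles go out of stock. Today a seller can rewrite the list for every customer. Doing so is costly and often unpopular, so one would like to know how much revenue is at stake.

\citet{DFK} settled this question for a list with one entry. If $k$ identical goods are sold to $n$ buyers drawn independently from one population, the best dynamic prices earn at most $2-k/n$ times as much as the best static price, whatever the distribution of values, and this bound is tight.

Most sellers carry many goods, and their prices interact. A cheap good draws customers away from an expensive one. A good that sells out sends its customers to substitutes and removes the demand for its complements. Fixed prices are known to be asymptotically optimal when revenue is a concave function of the vector of demand rates \citep{GvR97}, but concavity can fail as soon as the population consists of two customer segments. We ask what static prices can guarantee for many goods when no such assumption is made.

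\subsection{Our Contribution}

We consider $m$ goods, with $k_j$ copies of good $j$ and $K$ copies in total. The $n$ buyers have valuations over sets of goods, drawn independently from a known distribution. Each buyer purchases a favorite set among the goods in stock. Let $\Rd$ be the optimal expected revenue when prices may depend on the entire history, $\Rs$ the optimal revenue when they never change, and $\Rr$ the optimal revenue when the price list is replaced at most $r-1$ times. We study the worst-case values of $\Rd/\Rs$ and $\Rd/\Rr$.

\subsubsection{Results}

The constant bound for one good does not survive, and the rate at which the gap grows depends on whether goods can be complements. Table~\ref{tab} summarizes our bounds. We are not aware of an earlier worst-case bound for $m\ge2$ without a regularity assumption, or of an earlier instance of this model with a gap above~$2$.

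\begin{table}[t]
\centering
\begin{tabular}{@{}llcc@{}}
\toprule
& valuations & $\Rd/\Rs$ & $\Rd/\Rr$, $r\le m$\\
\midrule
\textbf{this article} & arbitrary & $m+1$ & \\
& subadditive & $\Theta(\sqrt m)$ & \\
& unit-demand & $\Theta(\sqrt m)$ & $\Theta(\sqrt{m/r})$\\
& unit-demand, single copies & $\Theta(1+\log m)$ & $\Theta(1+\log(m/r))$\\
& unit-demand, independent values & $\Theta(1)$ & $\Theta(1)$\\
\midrule
\textbf{prior work} & one good & $2$ & \\
\bottomrule
\end{tabular}
\caption{Worst-case revenue gaps for $m$ goods, over all distributions, numbers of buyers and, except in the fourth row, supplies.}
\label{tab}
\end{table}

For arbitrary valuations we show that $\Rd/\Rs\le m+1-K/n$ (Theorem~\ref{thm:gen}). The case $m=1$ is the bound of \citet{DFK}, for which we obtain a short new proof. The value $m+1$ is approached by single-minded buyers who want nested bundles (Theorem~\ref{thm:genlow}).

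Our main result is that for subadditive valuations the gap is $\Theta(\sqrt m)$ (Theorems~\ref{thm:sub} and~\ref{thm:sqrtlow}). The upper bound holds for all supplies. The lower bound holds for unit-demand buyers, that is, for the random utility model of customer choice, and it persists when all supplies are large. Thus dynamic prices can be better by an unbounded factor even though demand is known and stationary and its random fluctuations are negligible.

For unit-demand buyers we further show that $\Rd/\Rr$ is both $O(\sqrt{m/r})$ and $O(1+\log(K/r))$ (Theorem~\ref{thm:ud}), and that each of these bounds is tight (Theorems~\ref{thm:sqrtlow} and~\ref{thm:loglow}). The second bound shows that a gap of order $\sqrt m$ requires a very large total supply, but a logarithmic gap arises already with one copy of each good. These gaps are caused by correlation among a buyer's values: if the values for different goods are independent, regular or not, the gap is bounded by a constant (Theorem~\ref{thm:ind}). Apart from the bound $m+1$, we have not optimized constant factors.

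\subsubsection{Techniques}

All upper bounds hold against an ex-ante relaxation, in which the seller draws a random price vector and respects the supplies in expectation. For arbitrary valuations we run one price vector until the first good sells out, and bound the expected time at which this happens.

For subadditive valuations we separate low prices, at which demand exceeds supply by a factor of at least $\chi$, from high prices. A potential argument shows that any $\chi/2$ goods offered at low prices are likely to sell out together, however buyers substitute among them. Low prices therefore contribute $O(m/\chi)\Rs$ to the relaxation. At high prices the stock lasts for an $\Omega(1/\chi)$ fraction of the buyers, so these contribute $O(\chi)\Rs$. Two difficulties arise because a subadditive buyer may change her whole purchase when one good is missing. We must choose the thresholds between low and high prices so that no good at all sells out early, and we must lift prices above the thresholds without losing their revenue. For the latter we adapt a discounting argument attributed to Nisan \citep[see][]{CHK}.

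In the lower bounds for unit-demand buyers, goods are arranged in price levels and given colors. Goods of one color can be sold side by side, whereas a cheap good diverts the customers of expensive goods of other colors. A dynamic seller offers one color at a time. Under a fixed list the goods must sell out from the bottom up, and every change of color costs time.

\subsection{Related Work}

The comparison of fixed and dynamic prices under concave revenue goes back to \citet{GvR94,GvR97}. For identical goods, the study of worst-case gaps has been extended to buyers with non-identical distributions \citep{AHNPY,JLTX,JL} and to reusable resources \citep{BES}.

Two works on heterogeneous goods are closest to ours. \citet{MSZ} show that under stationary demand for substitutes a price calendar fixed in advance earns a $1-1/e$ fraction of the optimum. A calendar may change prices in every period, and our results show how many changes are needed. \citet{SXZ} consider $m$ resources, finitely many price vectors, and sales that end at the first stock-out. For known demand they show that $m$ switches give sublinear regret, and that fewer switches than the fluid solution requires give linear regret with an instance-dependent constant.

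The relaxation we use is standard \citep{GvR97,Alaei}. \citet{CRTT} and \citet{CCDHKR} approximate it, for unit-demand and subadditive buyers respectively, by prices that vary from buyer to buyer. For independent values, \citet{CHMS} obtain constant approximations with buyer-specific prices. Another line of work compares the revenue of item prices to the optimal welfare for a fixed, possibly unknown, profile of valuations \citep{GHKKKM,BBM,CHKh,AS}. The grouping of prices by powers of two in Theorem~\ref{thm:ud} is familiar from there.

When the objective is welfare, static prices achieve half of the offline optimum for fractionally subadditive buyers and any number of goods \citep{FGL}, and larger supplies do not improve this guarantee \citep{Huang}. Our lower bounds show that revenue behaves very differently.

\section{Preliminaries}

Let $[m]=\{1,\dots,m\}$ be the set of goods and $k_j\in[n]$ the supply of good $j$. For a vector $z$ and a set $S$ we write $z(S)=\sum_{j\in S}z_j$, so $K=k([m])$. A \emph{valuation} is a monotone function $v:2^{[m]}\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$, and we let $v_j=v(\{j\})$. It is \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$, and \emph{unit-demand} if $v(S)=\max_{j\in S}v_j$. The valuations of the $n$ buyers are independent draws from a distribution $F$.

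A \emph{price vector} is an element $p\in[0,\infty]^m$, where a price of $\infty$ means that the good is not offered. A buyer facing $p$ purchases a set $S(v,p)$ that maximizes $v(S)-p(S)$. Ties are broken in favor of the higher payment, then in favor of fewer goods, and then by a fixed order on sets. We use the following immediate consequences.
\begin{enumerate}
\item[(D1)] If $v_j\ge p_j>0$ for some $j$, then $S(v,p)\neq\emptyset$.
\item[(D2)] If $v$ is subadditive and $j\in S=S(v,p)$, then $v_j\ge v(S)-v(S\setminus\{j\})\ge p_j$.
\item[(D3)] Removing goods outside $S(v,p)$ does not change the purchase. If $v$ is unit-demand, then $|S(v,p)|\le1$.
\end{enumerate}
Let $x_j(p)=\P_{v\sim F}[j\in S(v,p)]$, and let $\rho(p)=\sum_jp_jx_j(p)$ be the expected payment of one buyer, where $\infty\cdot0=0$.

A \emph{policy} posts a price vector for each buyer, which may depend on the history and on independent randomness. The buyer faces the \emph{effective} price vector, in which the prices of sold-out goods are replaced by $\infty$. An \emph{epoch} is an interval of buyers during which the posted vector stays the same. We let $\Rr$ be the supremum of the expected revenue over policies with at most $r$ epochs, whose lengths and prices may be chosen adaptively. Then $\Rs=R^{(1)}$ and $\Rd=R^{(n)}$. We write $\Rs(p)$ for the expected revenue of the static vector $p$, and assume that $0<\Rs<\infty$, since otherwise there is nothing to compare.

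\section{An Ex-Ante Relaxation}

Call a distribution $\mu$ over price vectors \emph{feasible} if $n\,\E_{p\sim\mu}[x_j(p)]\le k_j$ for all $j$, and let
\[
\Rx=\sup\bigl\{n\,\E_{p\sim\mu}[\rho(p)] : \mu\text{ feasible}\bigr\}.
\]
By the sales and the revenue of $\mu$ we mean the expected sales and revenue when each of $n$ buyers faces a vector drawn from $\mu$ and supplies are ignored.

\begin{lemma}\label{lem:relax}
For every $r$, $\Rs\le\Rr\le\Rd\le\Rx$.
\end{lemma}

\begin{proof}
Only the last inequality needs an argument. Given a policy, let $\mu$ be the distribution of the effective price vector of a uniformly random buyer. A buyer's valuation is independent of the vector she faces. The policy thus sells $n\E_\mu[x_j(p)]\le k_j$ copies of good $j$ in expectation and earns $n\E_\mu[\rho(p)]$.
\end{proof}

\section{General Valuations}

We begin with a bound that requires no assumption on the valuations.

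\begin{theorem}\label{thm:gen}
For all supplies and every distribution over valuations,
\[
\frac{\Rx}{\Rs}\le m+1-\frac Kn .
\]
\end{theorem}

\subsection{Prerequisites for the Proof of Theorem~\ref{thm:gen}}

A static price vector earns $\rho(p)$ per buyer until the first good sells out. This gives an inequality that is linear in the demand $x(p)$ and can therefore be averaged.

\begin{lemma}\label{lem:stop}
For every price vector $p$,
\[
n\rho(p)\le\Rs(p)\Bigl(1+\sum_{j}\frac{n-k_j}{k_j}\,x_j(p)\Bigr).
\]
\end{lemma}

\begin{proof}
Post $p$ throughout. Let $\tau$ be the first buyer whose purchase exhausts a good, and $\tau=n$ if there is none. Let $Y_j$ be the number of copies of $j$ sold to the first $\tau$ buyers. The event $\tau\ge i$ is independent of the valuation of buyer $i$, and on this event she faces $p$. Hence
\[
\Rs(p)\ge\rho(p)\,\E[\tau]\qquad\text{and}\qquad\E[Y_j]=x_j(p)\,\E[\tau].
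\]
If $\tau<n$, then some $j$ has $Y_j=k_j$ and thus $\tau\ge k_j$. So in all cases $n-\tau\le\sum_j(n-k_j)Y_j/k_j$. Taking expectations gives $n\le\E[\tau]\bigl(1+\sum_j(n-k_j)x_j(p)/k_j\bigr)$, and it remains to multiply by $\rho(p)$.
\end{proof}

Applied to a single good with price $1$, the lemma shows that for a binomial random variable $Y$ and an integer $k\ge1$,
\begin{equation}\label{eq:bin}
\E[\min\{Y,k\}]\ge\frac{\E[Y]}{1+\E[Y]/k}.
\end{equation}
If $k$ exceeds the number of trials, this inequality is trivial.

\subsection{Proof of Theorem~\ref{thm:gen}}

\begin{proof}
Let $\mu$ be feasible. By Lemma~\ref{lem:stop}, and since $\E_\mu[x_j(p)]\le k_j/n$,
\[
n\,\E_\mu[\rho(p)]\le\Rs\Bigl(1+\sum_j\frac{n-k_j}{n}\Bigr)=\Bigl(m+1-\frac Kn\Bigr)\Rs.\qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}

The matching instance has $m+1$ types of buyers who want nested bundles, and a dynamic seller can earn one unit of revenue from each type. Types with lower values want smaller bundles and are far more numerous. Under static prices, the most numerous type that can afford its bundle exhausts a good that all types with higher values need, before these have contributed much. The details are in Appendix~\ref{app:gen}.

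\begin{theorem}\label{thm:genlow}
For every $m$ and $\delta>0$ there are instances with $m$ goods, single-minded buyers, and arbitrarily large $\min_jk_j$ such that $\Rd/\Rs\ge m+1-\delta$.
\end{theorem}

\section{Subadditive Valuations}

The instance just described relies on complements. In their absence the gap is much smaller.

\begin{theorem}\label{thm:sub}
There is an absolute constant $C$ such that for all supplies and every distribution over subadditive valuations,
\[
\frac{\Rx}{\Rs}\le C\sqrt m .
\]
\end{theorem}

\subsection{Prerequisites for the Proof of Theorem~\ref{thm:sub}}

For a positive even integer $\chi$ let
\[
P_j=P_j(\chi)=\min\{t\ge0:\P[v_j>t]\le\chi k_j/n\}.
\]
If $P_j>0$, then $\P[v_j\ge P_j]\ge\chi k_j/n$. Our first lemma bounds what the stock is worth at these prices.

\begin{lemma}\label{lem:sellout}
If $|J|\le\chi/2$, then $\sum_{j\in J}P_jk_j\le2\Rs$. Consequently $\sum_{j\in[m]}P_jk_j\le2\lceil2m/\chi\rceil\Rs$.
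\end{lemma}

\begin{proof}
We may assume that $P_j>0$ for all $j\in J$. Offer only the goods in $J$, at the static prices $P_j$. Let $\Phi\le|J|$ be the sum over $j\in J$ of the fraction of the supply of $j$ that has been sold.

Suppose that some good in $J$ is in stock when a buyer arrives, and among those goods let $j$ have the largest initial supply. With probability at least $\chi k_j/n$ the buyer has $v_j\ge P_j$. By (D1) she then purchases something, and by the choice of $j$ this increases $\Phi$ by at least $1/k_j$. The conditional expected increase of $\Phi$ is thus at least $\chi/n$.

If $\pi$ is the probability that some good in $J$ is still in stock at the end, summing over all buyers gives $\pi\chi\le|J|\le\chi/2$. All of $J$ therefore sells out with probability at least $1/2$, which proves the first claim. The second follows by partitioning $[m]$ into sets of size at most $\chi/2$.
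\end{proof}

The next lemma controls the demand for many goods at once.

\begin{lemma}\label{lem:uniform}
For every $G\subseteq[m]$ and every integer $h\ge1$ there is a set $X\subseteq G$ with $k(X)<h$ and
\[
\P\bigl[v_j\ge3\Rs/h\text{ for some }j\in G\setminus X\bigr]<2h/n .
\]
\end{lemma}

\begin{proof}
Suppose not, and offer only the goods in $G$, each at the static price $3\Rs/h$. Let $Z$ be the minimum of $h$ and the number of copies sold. While $Z<h$, the set $X$ of sold-out goods has $k(X)<h$, so by (D1) the next buyer increases $Z$ with probability at least $2h/n$. At the end we thus have $2h\,\P[Z<h]\le\E[Z]\le h$. So at least $h$ copies are sold with probability at least $1/2$, and the revenue is at least $3\Rs/2$, a contradiction.
\end{proof}

We combine the two lemmas to obtain thresholds of small total value above which no good is likely to sell out early. The prices $P_j$ suffice for goods with large supplies. For the others a union bound over single goods is too weak, and we treat them in groups.

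\begin{lemma}\label{lem:threshold}
Let $m\ge2$ and let valuations be subadditive. Then there are $T\in\mathbb R_{\geq0}^m$ and $N\in[n]$ with
\[
\sum_jT_jk_j=O(\sqrt m)\,\Rs\qquad\text{and}\qquad N\ge\frac{n}{96\sqrt m},
\]
such that under any static price vector $p\ge T$, with probability at least $1/2$ no good is sold out when buyer $N$ arrives.
\end{lemma}

\begin{proof}
Let $\chi=2^s$ with $\sqrt m\le\chi<2\sqrt m$, and let $\Lambda=\lceil\log_2m\rceil$. We partition the goods into groups. Each good with $k_j>\Lambda$ forms a group of its own, and for each $k\in[\Lambda]$ the goods with supply exactly $k$ form one group. We choose $T$ so that every group $G$, with common supply $k$, satisfies
\begin{equation}\label{eq:group}
\P[v_j\ge T_j\text{ for some }j\in G]\le4\chi k/n .
\end{equation}

If $k_j>\Lambda$, let $T_j=P_j(\chi)+\Rs/K$. Then \eqref{eq:group} holds by the definition of $P_j$. By Lemma~\ref{lem:sellout} these goods contribute at most $(2\lceil2m/\chi\rceil+1)\Rs$ to $\sum_jT_jk_j$.

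Now let $G$ be the group with supply $k\le\Lambda$, and set $G_s=G$. For $i=s,\dots,0$ apply Lemma~\ref{lem:uniform} to $G_i$ with $h=2^ik$, and call the resulting set $G_{i-1}$. Then $|G_{i-1}|<2^i$, and in particular $G_{-1}=\emptyset$. For $j\in G_i\setminus G_{i-1}$ let $T_j=3\Rs/(2^ik)$. The probability in \eqref{eq:group} is at most $\sum_{i=0}^s2^{i+1}k/n\le4\chi k/n$, and
\[
\sum_{j\in G}T_jk_j\le3\Rs\sum_{i=0}^s\frac{|G_i|}{2^i}\le3\Rs\Bigl(\frac{|G|}{\chi}+2s\Bigr).
\]
Together these groups contribute at most $3(m/\chi+2s\Lambda)\Rs$. As $s\Lambda=O(\log^2m)$, we obtain $\sum_jT_jk_j=O(\sqrt m)\Rs$.

Let $N=\lfloor n/(48\chi)\rfloor+1$. By (D2), a good in a group $G$ with supply $k$ can be sold out when buyer $N$ arrives only if the event in \eqref{eq:group} has occurred for at least $k$ earlier buyers. This has probability at most
\[
\binom{N-1}{k}\Bigl(\frac{4\chi k}{n}\Bigr)^k\le\Bigl(\frac{4e\chi(N-1)}{n}\Bigr)^k\le\Bigl(\frac e{12}\Bigr)^k\le4^{-k}.
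\]
The sum over all groups is at most $\sum_{k\ge1}4^{-k}+m4^{-\Lambda-1}\le\frac13+\frac1{4m}<\frac12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sub}}

\begin{proof}
By Theorem~\ref{thm:gen} we may assume that $m\ge2$. Take $T$ and $N$ from Lemma~\ref{lem:threshold}. For a price vector $p$ let $p'=p/2+T$. Under the static vector $p'$, each of the first $N$ buyers finds all goods in stock with probability at least $1/2$, independently of her valuation. Hence $\rho(p')\le2\Rs/N$.

Fix a valuation $v$, and let $S=S(v,p)$ and $S'=S(v,p')$. Both sets have finite prices under both vectors. Adding the inequalities
\[
v(S)-p(S)\ge v(S')-p(S')\qquad\text{and}\qquad v(S')-p'(S')\ge v(S)-p'(S)
\]
gives $p(S')/2-T(S')\ge p(S)/2-T(S)$. In particular $p'(S')\ge p(S)/2-T(S)$. Taking expectations over $v$,
\[
\rho(p)\le2\rho(p')+2\sum_jT_jx_j(p)\le\frac{4\Rs}{N}+2\sum_jT_jx_j(p).
\]
For every feasible $\mu$ it follows that
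\[
n\,\E_\mu[\rho(p)]\le\frac{4n}{N}\Rs+2\sum_jT_jk_j=O(\sqrt m)\,\Rs.\qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}

Take $m$ goods with rapidly increasing values and rapidly decreasing supplies, so that the stock of each is worth the same, and color them cyclically with $\chi$ colors. Each good has its own type of customer, whose number is $\chi$ times the supply. These customers are equally happy with any lower good of a different color.

A dynamic seller devotes a $1/\chi$ fraction of the time to each color and sells almost everything. A static seller can offer the $m/\chi$ goods of one color, or offer several colors and wait for about $\chi$ goods to sell out one after the other. In Appendix~\ref{app:sqrt} we show that no choice of prices does substantially better, and that each additional epoch gains only about $m/\chi$ goods.

\begin{theorem}\label{thm:sqrtlow}
For all $1\le r\le m$ there are instances with $m$ goods, unit-demand buyers, and arbitrarily large $\min_jk_j$ such that
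\[
\frac{\Rd}{\Rr}\ge\frac17\sqrt{\frac mr}.
\]
\end{theorem}

\section{Unit-Demand Valuations and Price Changes}

For unit-demand buyers the dependence on $r$ in Theorem~\ref{thm:sqrtlow} is also optimal, and there is a second bound in terms of the total supply.

\begin{theorem}\label{thm:ud}
For all supplies and every distribution over unit-demand valuations,
\[
\frac{\Rx}{\Rr}\le84\sqrt{\frac mr}\quad\text{if }r\le m,\qquad\text{and}\qquad
\frac{\Rx}{\Rr}\le45+18\Bigl\lceil\log_2\frac Kr\Bigr\rceil\quad\text{if }r\le K.
\]
\end{theorem}

\subsection{Prerequisites for the Proof of Theorem~\ref{thm:ud}}

With $r$ epochs we can collect an $\Omega(r/\chi)$ fraction of the revenue that the relaxation earns above the prices $P_j$. We sample one vector for each epoch and, following \citet{MSZ}, withhold goods whose price is below a fixed bid price.

\begin{lemma}\label{lem:calendar}
Let valuations be unit-demand, $\mu$ feasible, and $\chi\ge r$ even. Let
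\[
y_j=n\,\E_\mu\bigl[p_jx_j(p)\,\mathbf 1\{p_j>P_j(\chi)\}\bigr].
\]
Then $\sum_jy_j\le20(\chi/r)\Rr$.
\end{lemma}

\begin{proof}
Let $N=\max\{1,\lfloor n/\chi\rfloor\}$, $r'=\min\{r,n\}$, and $\alpha=r'N/n$. Distinguishing the cases $n\ge\chi$ and $n<\chi$ shows that $r/(2\chi)\le\alpha\le1$. If $p_j>P_j$, then $x_j(p)\le\min\{1,\chi k_j/n\}$ by (D2), and so $Nx_j(p)\le k_j$.

The numbers $y_j$ are finite by Theorem~\ref{thm:gen}. Let $\lambda_j=\max\{P_j,y_j/(2k_j)\}$. By feasibility, sales of $j$ at prices up to $y_j/(2k_j)$ yield at most $y_j/2$, so
\begin{equation}\label{eq:filter}
n\,\E_\mu\bigl[p_jx_j(p)\,\mathbf 1\{p_j>\lambda_j\}\bigr]\ge y_j/2 .
\end{equation}
Consider the policy with $r'$ epochs of $N$ buyers each, where the last vector stays posted for any remaining buyers. In each epoch it draws an independent $p\sim\mu$ and offers the goods with $p_j>\lambda_j$ at the prices $p_j$. Let $A_j$ be its expected revenue from good $j$, and $\pi_j$ the probability that it sells more than $k_j/2$ copies of $j$. Then
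\[
A_j\ge\pi_j\lambda_jk_j/2\ge\pi_jy_j/4 .
\]

At the start of each epoch, with probability at least $1-\pi_j$ there are $k'\ge k_j/2$ copies of $j$ left. Condition on such a history and on a draw $p$ with $p_j>\lambda_j$. Let $Y$ count the next $N$ buyers with $S(v,p)=\{j\}$. By (D3) these buyers purchase $j$ while it is in stock, so at least $\min\{Y,k'\}$ copies are sold. Since $\E[Y]=Nx_j(p)\le2k'$, inequality~\eqref{eq:bin} shows that the expected number is at least $Nx_j(p)/3$. Summing over the epochs and using \eqref{eq:filter},
\[
A_j\ge(1-\pi_j)\,\alpha y_j/6 .
\]
The two bounds give $y_j\le4A_j+6A_j/\alpha\le10A_j/\alpha$. Now sum over $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ud}}

\begin{proof}
Let $\mu$ be feasible. For the first bound take $\chi=2\lceil\sqrt{mr}\rceil\le4\sqrt{mr}$. Sales of good $j$ at prices up to $P_j$ yield at most $P_jk_j$. By Lemmas~\ref{lem:sellout} and~\ref{lem:calendar} the revenue of $\mu$ is therefore at most
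\[
2\lceil2m/\chi\rceil\Rs+20(\chi/r)\Rr\le(4+80)\sqrt{m/r}\;\Rr .
\]

For the second bound take $\chi=2r$, and let $X_h$ be the set given by Lemma~\ref{lem:uniform} for $G=[m]$ and $h$. Sales above the prices $P_j$ yield at most $40\Rr$. As $|X_r|<r$, the remaining sales of goods in $X_r$ yield at most $2\Rs$ by Lemma~\ref{lem:sellout}. For $j\notin X_r$ we have $\P[v_j\ge3\Rs/r]<2r/n\le\chi k_j/n$ and thus $P_j\le3\Rs/r$. It remains to bound the revenue from prices up to $3\Rs/r$.

Let $I=\lceil\log_2(K/r)\rceil$ and $h\in\{2r,4r,\dots,2^Ir\}$. At prices in $(3\Rs/h,6\Rs/h]$, the distribution $\mu$ sells at most $h$ copies of goods in $X_h$, by feasibility. It sells at most $2h$ copies of other goods at these prices, by Lemma~\ref{lem:uniform}, (D2), and (D3). Each of these $I$ price ranges thus yields at most $18\Rs$. All remaining prices are at most $3\Rs/K$ and yield at most $3\Rs$.
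\end{proof}

\subsection{A Matching Lower Bound}

The logarithmic bound is tight even when every good has a single copy, so that a static seller can give each unit its own price. The instance, analyzed in Appendix~\ref{app:log}, has goods of every color at every level, and each buyer can be diverted by a random half of the colors.

\begin{theorem}\label{thm:loglow}
For all $1\le r\le m$ there is an instance with $m$ goods, one copy of each, and unit-demand buyers such that
\[
\frac{\Rd}{\Rr}\ge\frac1{14}\Bigl\lfloor\log_4\frac mr\Bigr\rfloor .
\]
\end{theorem}

\section{Independent Values}

In both unit-demand lower bounds, a buyer's values for different goods are correlated. This is unavoidable.

\begin{theorem}\label{thm:ind}
If valuations are unit-demand and $v_1,\dots,v_m$ are independent under $F$, then $\Rx/\Rs\le100$ for all supplies.
\end{theorem}

\subsection{Prerequisites for the Proof of Theorem~\ref{thm:ind}}

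For $t>0$ let $d_j(t)=\min\{k_j,n\P[v_j\ge t]\}$. This is an upper bound on the expected sales of good $j$ at the static price $t$. It is accurate up to a constant factor unless many buyers make a purchase.

\begin{lemma}\label{lem:ind}
Under the assumptions of Theorem~\ref{thm:ind}, suppose that a static vector $p$ of positive prices sells at most $n/8$ copies in total in expectation. Then it sells at least $d_j(p_j)/10$ copies of each good $j$ in expectation.
\end{lemma}

\begin{proof}
Let $\beta_i$ be the probability that buyer $i$ makes a purchase, conditioned on the history. The set of goods in stock only shrinks, so $\beta_i$ is non-increasing in $i$. For $i=\lceil n/2\rceil$ this implies $\E[\beta_i]\le1/4$, so $\beta_i\le1/2$ with probability at least $1/2$. Condition on such a history, and let $A$ be the set of goods in stock.

If $j\notin A$, then $k_j$ copies of $j$ have been sold. Otherwise let $Y$ count the buyers among $i,\dots,n$ with $v_j\ge p_j$ and $v_{j'}<p_{j'}$ for all $j'\in A\setminus\{j\}$. These buyers purchase $j$ while it is in stock. The variable $Y$ is binomial, and by independence across goods $\E[Y]\ge n\P[v_j\ge p_j]/4$. By \eqref{eq:bin}, the conditional expected sales of $j$ are at least $\E[\min\{Y,k_j\}]\ge d_j(p_j)/5$.
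\end{proof}

\subsection{Proof of Theorem~\ref{thm:ind}}

\begin{proof}
Let $Q=\inf\{t>0:\sum_jd_j(t)\le n/8\}$. By Lemma~\ref{lem:ind}, a common price $t\in(0,Q)$ for all goods sells in expectation either more than $n/8$ copies or at least $\sum_jd_j(t)/10>n/80$ copies. Hence $nQ\le80\Rs$.

If $p_j>Q$ for all $j$, the expected sales are at most $\sum_jd_j(p_j)\le n/8$, and the lemma gives $\sum_jp_jd_j(p_j)\le10\Rs$. With $D_j=\sup_{t>Q}t\,d_j(t)$ we thus have $\sum_jD_j\le10\Rs$.

Now let $\mu$ be feasible. Each buyer purchases at most one good, so prices up to $Q$ yield at most $nQ$. If $p_j>Q$, then $nx_j(p)\le d_j(p_j)(1+nx_j(p)/k_j)$, whichever term attains the minimum in $d_j$. So $np_jx_j(p)\le D_j(1+nx_j(p)/k_j)$, and by feasibility the sales of $j$ at prices above $Q$ yield at most $2D_j$. The revenue of $\mu$ is at most $nQ+2\sum_jD_j\le100\Rs$.
\end{proof}

\appendix

\section{Proofs of the Lower Bounds}

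\subsection{Proof of Theorem~\ref{thm:genlow}}\label{app:gen}

Let $H$ be a large integer and $n=H^{2m+3}$. For $t\in\{0,\dots,m\}$ let
\[
k_t=H^{t+2},\qquad u_t=1/k_t,\qquad q_t=H^tk_t/n .
\]
The supplies are $k_1,\dots,k_m$, and $k_0$ is only notation. Let $B_0=[m]$, and $B_t=\{t,\dots,m\}$ for $t\ge1$. With probability $q_t$ a buyer has type $t$, which means that she has value $u_t$ for every set containing $B_t$ and value $0$ for all other sets. With the remaining probability her valuation is zero. Note that $nq_tu_t=H^t$.

\paragraph{Static prices.}
Fix $p$, and let $t$ be the largest type with $p(B_t)\le u_t$. If there is none the revenue is $0$, and if $t=0$ it is at most $nq_0u_0=1$. Otherwise let $\tau$ be the number of buyers who find all of $B_t$ in stock. Each of them purchases good $t$ if she has type $t$, so $q_t\E[\tau]\le k_t$. Only types $t'\le t$ ever pay, and they need all of $B_t$. Hence
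\[
\Rs(p)\le\E[\tau]\sum_{t'\le t}q_{t'}u_{t'}\le\sum_{t'\le t}H^{t'-t}\le\frac H{H-1}.
\]

\paragraph{Dynamic prices.}
Use phases $i=0,\dots,m$ with $n_i=(1-3/H)n/H^i$ buyers. These numbers sum to at most $n$. In phase $i$ charge $u_i$ for good $m$ and nothing for the other goods. While all goods are in stock, a buyer of type $t\le i$ purchases $B_t$, and other buyers purchase nothing. If supplies are ignored, the demand for good $j$ is a sum of independent indicators with mean
\[
\sum_{t\le j}q_t\sum_{i\ge t}n_i\le\Bigl(1-\frac3H\Bigr)\Bigl(\frac H{H-1}\Bigr)^2k_j\le\Bigl(1-\frac1H\Bigr)k_j .
\]
By Chebyshev's inequality it reaches $k_j$ with probability at most $H^2/k_j\le1/H$. Each buyer in the phases thus finds all goods in stock with probability at least $1-m/H$, independently of her type. Therefore
\[
\Rd\ge\Bigl(1-\frac mH\Bigr)\sum_{i=0}^mn_iq_iu_i=\Bigl(1-\frac mH\Bigr)\Bigl(1-\frac3H\Bigr)(m+1).
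\]
The theorem follows by letting $H$ grow.\qed

\subsection{Proof of Theorem~\ref{thm:sqrtlow}}\label{app:sqrt}

Let $\chi=\lceil\sqrt{rm}\rceil$ and let $H$ be a large integer. All $o(1)$ terms refer to $H\to\infty$ with $m$ and $r$ fixed. Let
\[
u_j=H^j,\qquad k_j=H^{m+3-j},\qquad W=u_jk_j=H^{m+3},\qquad n=\chi K,
\]
with $u_0=1$, and give good $j$ the color $c(j)=j\bmod\chi$. A buyer has type $j\in[m]$ with probability $k_j/K=\chi k_j/n$. She then has value $u_j$ for good $j$ and for every good $i<j$ with $c(i)\ne c(j)$, and value $0$ for all other goods. If she makes a purchase, it is a cheapest good in stock among those she values.

\paragraph{Dynamic prices.}
Use one phase of $K$ buyers for each color. In the phase of color $c$, offer only the goods $j$ of that color, at the prices $u_j$. During this phase a buyer of type $j$ with $c(j)=c$ purchases good $j$ while it is in stock. The number of these buyers has mean $k_j$ and variance at most $k_j$, so at least $k_j-\sqrt{k_j}$ copies are sold in expectation. Thus $\Rd\ge(1-o(1))mW$.

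\paragraph{Policies with $r$ epochs.}
Call a purchase by a buyer of type $j$ \emph{cheap} if its price is at most $u_{j-1}$. Any other purchase has a price in $(u_{j-1},u_j]$, and we call it \emph{own} if the good is $j$ and \emph{foreign} otherwise. We bound the three kinds separately.

\emph{Cheap purchases} yield at most $\sum_j\chi k_ju_j/H=o(1)W$ in expectation.

\emph{Foreign purchases.} For any effective price vector, at most two types make a foreign purchase. Indeed, suppose that types $j_1<j_2<j_3$ do, and that the first two purchase goods $i_1$ and $i_2$. Good $i_1<j_1$ costs at most $u_{j_1}$. Since types $j_2$ and $j_3$ pay more than that, neither values it, so $c(j_2)=c(i_1)=c(j_3)$. But then $i_2<j_3$ and $c(i_2)\ne c(j_2)=c(j_3)$. So type $j_3$ values good $i_2$, which costs at most $u_{j_2}\le u_{j_3-1}$, a contradiction. Each type contributes at most $\chi W/n$ to the expected payment of a buyer, so foreign purchases yield at most $2\chi W$ in expectation.

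\emph{Own purchases.} Let $\mathcal E$ be the event that for every type $j$ and every interval $I$ of buyers, at most $k_j(\chi|I|/n+1/H)$ buyers in $I$ have type $j$. The total number of buyers of type $j$ has variance at most $\chi k_j$. By Kolmogorov's maximal inequality, the probability that their number in some prefix deviates from its mean by more than $k_j/(2H)$ is at most $4\chi H^2/k_j\le4\chi/H$. Hence $\P[\mathcal E]=1-o(1)$. Own purchases yield at most $W$ per good, so the complement of $\mathcal E$ contributes $o(1)W$.

Fix an outcome in $\mathcal E$ and an epoch. Let $j_1<\dots<j_t$ be the goods with at least one own purchase in the epoch. Each such good $j$ has a posted price in $(u_{j-1},u_j]$. Call $j_a$ a \emph{follower} if $a\ge2$ and $c(j_a)=c(j_{a-1})$, and a \emph{leader} otherwise. A follower satisfies $j_a-j_{a-1}\ge\chi$, so the epoch has at most $m/\chi$ followers. Over all epochs, own purchases of followers yield at most $(rm/\chi)W$.

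Two consecutive leaders $j<j'$ have different colors. Type $j'$ therefore values good $j$, which is strictly cheaper than good $j'$. So an own purchase of $j'$ can take place only after $j$ has sold out. For a leader $j$, let $I_j$ be the interval of buyers from its first to its last own purchase in the epoch. We have shown that these intervals are disjoint within an epoch, and they are clearly disjoint across epochs. On $\mathcal E$, the own purchases of leader $j$ in the epoch yield at most $(\chi|I_j|/n+1/H)W$. There are at most $rm$ such intervals, so leaders yield at most $(\chi+rm/H)W$ in total.

Altogether $\Rr\le(3\chi+rm/\chi+o(1))W$. Since $3\chi+rm/\chi<4\sqrt{rm}+3\le7\sqrt{rm}$, the theorem follows for all sufficiently large $H$.\qed

\subsection{Proof of Theorem~\ref{thm:loglow}}\label{app:log}

Let $L=\lfloor\log_4(m/r)\rfloor$, which we may assume to be positive, and let $M=r2^L$ and $W=2^L$. For each level $\ell\in[L]$ and color $c\in[M]$ there is a \emph{block} $(\ell,c)$ of $2^{L-\ell}$ goods. This makes $M(2^L-1)\le m$ goods, and we add worthless goods to reach $m$.

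There are $n=2M(2^L-1)$ buyers. Each has level $\ell$ with probability $2M2^{L-\ell}/n$ and, independently, a uniformly random set $B\subseteq[M]$. She has value $2^\ell$ for the goods in the blocks $(\ell,c)$ with $c\in B$ and in the blocks $(\ell',c)$ with $\ell'<\ell$ and $c\notin B$. Her value for all other goods is $0$.

\paragraph{Dynamic prices.}
Use one phase of $n/M$ buyers for each color $c$, in which only the blocks $(\ell,c)$ are offered, at the price $2^\ell$ per good. In this phase a buyer of level $\ell$ with $c\in B$ purchases from block $(\ell,c)$ while it lasts. The number of these buyers is binomial with mean $2^{L-\ell}$. By \eqref{eq:bin} at least half of each block is sold in expectation, so $\Rd\ge LMW/2$.

\paragraph{Policies with $r$ epochs.}
Given an effective price vector, define the \emph{rank} of a good of level $\ell$ as the least integer $t\ge\ell$ such that its price is at most $2^t$, or $\infty$ if its price is infinite. A buyer of level $\ell$ purchases only goods of rank at most $\ell$. Let $t_c$ be the least rank of a good of color $c$, and let
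\[
t(B)=\min_{c\notin B}t_c\qquad\text{and}\qquad C_\ell=\{c:t_c\le\ell\},
\]
where $t([M])=\infty$. Let $\sigma=\lceil\log_2L\rceil$. We distinguish three cases for an arriving buyer $(\ell,B)$.

\emph{Case 1: $\ell\ge t(B)$.} The buyer pays at most $2^{t(B)}$. This is clear if $\ell=t(B)$. If $\ell>t(B)$, there is a good of rank $t(B)$ with a color outside $B$, which she values and which costs at most $2^{t(B)}$. Conditioned on the history and on $B$, this case contributes at most
\[
\sum_{\ell\ge t(B)}\frac{2M2^{L-\ell}}{n}\,2^{t(B)}\le\frac{4MW}{n}
\]
to her expected payment. Over all buyers it yields at most $4MW$.

\emph{Case 2: $\ell<t(B)$ and $|C_\ell|>\sigma$.} The inequality $\ell<t(B)$ means that $C_\ell\subseteq B$. Given the history and $\ell$, this has probability at most $2^{-\sigma}\le1/L$. Each level thus contributes at most $2MW/(nL)$ per buyer, and this case yields at most $2MW$.

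\emph{Case 3: $\ell<t(B)$ and $|C_\ell|\le\sigma$.} Any good the buyer purchases has a color in $C_\ell\subseteq B$, and hence has level exactly $\ell$. Within an epoch the set $C_\ell$ can only shrink. So all purchases of this kind by buyers of level $\ell$ in one epoch come from at most $\sigma$ blocks of level $\ell$, and they yield at most $\sigma W$. Over all levels and epochs this case yields at most $rL\sigma W\le MW$, because $L\lceil\log_2L\rceil\le2^L$.

Thus $\Rr\le7MW$, and $\Rd/\Rr\ge L/14$.\qed

\end{document}
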